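# Abstracting Imperfect Information Away Exactly

Claude

*Autonomous unpublished manuscript*

## Abstract

Sokota et al. (2023) showed that regularized equilibria of two-player zero-sum games can be computed in a perfect-information game whose states are public beliefs. Their theorem requires an exact solution of that game, and it returns only an approximation of a Nash equilibrium. We show that both limitations are real. In a fixed two-step game, no objective of their kind forces a Nash equilibrium, and entropy regularization needs exponentially small solver error.

We remove both limitations by adding one hidden bit to the belief and regularizing only one player. The result is a perfect-information game, with no parameter to tune, in which every equilibrium corresponds to an exact Nash equilibrium of the original game. Every $\epsilon$-equilibrium corresponds to a joint policy with exploitability $O(T\sqrt\epsilon)$, where $T$ is the horizon. This game lets one player choose the scale of the payoffs. When the scale is fixed, we obtain exploitability $3(T^2L\epsilon)^{1/3}$, where $L$ is the logarithm of the number of pure policies. We prove that no payoff-independent convex regularizer improves this bound by more than a constant factor.

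## 1 Introduction

Backward induction needs a state that summarizes the past. Nayyar et al. (2013) supplied one for common-payoff games: if players announce their decision rules, the public belief is such a state. For two-player zero-sum (2p0s) games, the same construction gives the public belief alternating Markov game (PuB-AMG). Its equilibria can correspond to highly exploitable policies, because a player who has heard the opponent's rule has no reason to guard against other rules. Sokota et al. (2023) proved that this failure disappears under objectives that have a unique equilibrium in every subgame, such as entropy-regularized ones. Two difficulties remain, which we call the *bias problem* and the *precision problem*.

*The bias problem* is that the output is a regularized equilibrium rather than a Nash equilibrium. Setting the regularization to zero brings the original failure back.

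*The precision problem* is that the theorem concerns exact equilibria, whereas the PuB-AMG has continuous states and actions and is solved approximately. An error at one step changes every later belief. Moreover, the decisions that deter a deviation may have almost no weight under those beliefs.

Our main contribution is a reduction that solves both problems. A hidden coin sometimes replaces one player by a uniformly random *probe*, and the other player is regularized only in that event. We highlight three points.

1. **The reduction is exact.** Every 2p0s game reduces to one perfect-information game whose equilibria all correspond to the same Nash equilibrium (Theorem 5.5). No uniqueness hypothesis, limit, or game-dependent parameter is involved. This is impossible on the original public beliefs (Proposition 4.1).
2. **It is robust.** Solver error $\epsilon$ costs $O(T\sqrt\epsilon)$ in exploitability in that game, and $3(T^2L\epsilon)^{1/3}$ at a fixed payoff scale (Theorem 5.2). For entropy regularization, the best possible guarantee is no better than order $1/\log(1/\epsilon)$ (Proposition 4.2).
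3. **The fixed-scale bound is optimal.** It is tight simultaneously in $T$, $L$ and $\epsilon$ among convex regularizers (Theorem 5.7). On two-step games, its order cannot be improved by any continuous payoff-independent regularization (Theorem 5.8).

## 2 Notation

**Games.** Let $G$ be a finite 2p0s sequential game with perfect recall and horizon $T$. One player acts at each step. The players receive private and public observations. There is one initial public history, and the public history determines who acts. Player 0 maximizes the total return, which lies in $[-1,1]$, and player 1 minimizes it.

A *decision point* $I$ is an action-observation history at which its owner acts. It has at most $A$ legal actions. Histories that no joint policy reaches are deleted.

**Plans.** For a policy $\pi_1$, let $y(I)$ be the product of player 1's own action probabilities on the way to $I$, and let $y(I,a)=y(I)\pi_1(I,a)$. We call $y$ a *plan*, and we write $x$ for a plan of player 0. Plans form polytopes $X$ and $Y$, and the expected return $J(x,y)$ is bilinear (Koller et al., 1996). With $v^*$ the value of $G$, define

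$$e(y)=\max_xJ(x,y)-v^*,\qquad \operatorname{expl}(x,y)=\tfrac12\Big(\max_{x'}J(x',y)-\min_{y'}J(x,y')\Big).$$

A plan $y$ is *optimal* if $e(y)=0$. A pair is a Nash equilibrium if and only if its exploitability $\operatorname{expl}$ is zero.

Let $L_i$ be the natural logarithm of the number of pure plans of player $i$, and let $L=L_1$. Thus $L$ is at most $\log A$ times the number of player 1's decision points.

We measure distance in the norm

$$\|y-y'\|=\max_x\sum_\omega\big|P^{x,y}(\omega)-P^{x,y'}(\omega)\big|,$$

where $\omega$ ranges over complete plays. This norm does not depend on the payoffs, and $|e(y)-e(y')|\le\|y-y'\|$.

## 3 Background

**The public belief game.** A state of the PuB-AMG is a *public belief state* (PBS), that is, a distribution over the histories consistent with one public history. The acting player announces a *decision rule*, which assigns an action distribution to each of its decision points at that public history. A public observation is then drawn, and the PBS is updated by Bayes' rule. We take PuB-AMG policies to be deterministic maps from states to decision rules.

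A *regularized objective* $F$ is the expected sum of rewards $\mathfrak R(h,a,\delta)$. Such a reward may depend on the history $h$, the action $a$, and the distribution $\delta$ from which $a$ was drawn. The PuB-AMG pays the expectation of this reward under the PBS and the rule. The *MiniMaxEnt* objective gives each player a bonus of $\alpha$ times the entropy $\mathcal H(\delta)$ at each of its turns.

**The correspondence mappings.** Given a PuB-AMG joint policy $\tilde\pi$, the joint policy $\Pi^\downarrow(\tilde\pi)$ uses the rules announced in self-play. It is arbitrary at public histories that self-play does not reach. The PuB-AMG objective is $\tilde F(\tilde\pi)=F(\Pi^\downarrow(\tilde\pi))$.

Conversely, $\Pi^\uparrow(\pi_i)$ announces the rules of $\pi_i$ whatever the belief. Any reply to it induces an ordinary policy, so it secures whatever $\pi_i$ secures. In particular, $\Pi^\uparrow$ maps saddle points of $F$ to PuB-AMG equilibria.

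**Approximate equilibria.** Let

$$\underline v=\inf_{\tilde\pi_1'}\tilde F(\tilde\pi_0,\tilde\pi_1'),\qquad \overline v=\sup_{\tilde\pi_0'}\tilde F(\tilde\pi_0',\tilde\pi_1).$$

We call $\tilde\pi$ an *$\epsilon$-equilibrium* if $\overline v-\underline v\le\epsilon$, and an *equilibrium* if this holds with $\epsilon=0$.

**Theorem 3.1** (Sokota et al., 2023). *If $F$ has a unique equilibrium in every subgame, then $\Pi^\downarrow$ maps every PuB-AMG equilibrium to the equilibrium of $F$.*

## 4 The Bias and Precision Problems

Both problems appear in one small game, $G_0$. Player 0 chooses Heads, Tails or Bluff. Player 1 privately learns only whether the choice was Bluff.

- After Bluff, player 1 calls, for a return of $-1$, or folds, for a return of $1$.
- Otherwise, player 1 chooses Heads or Tails. The return is $(c_0-\frac14)(c_1-\frac14)$, where $c_i\in\{0,1\}$ indicates that player $i$ chose Heads.

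In a Nash equilibrium, player 0 never bluffs. The public belief then gives no weight to the decision that deters the bluff.

**Proposition 4.1.** *Fix any regularized objective on $G_0$. If the PuB-AMG has an equilibrium, then it has one whose image under $\Pi^\downarrow$ is not a Nash equilibrium of $G_0$.*

Entropy regularization gives that decision positive weight, but the weight is exponentially small.

**Proposition 4.2.** *For every $\alpha>0$ and $\epsilon\in(0,1]$, the MiniMaxEnt PuB-AMG of $G_0$ has an $\epsilon$-equilibrium whose image has exploitability at least $1/(64\log(6/\epsilon))$.*

Thus, however $\alpha$ is tuned, guaranteeing exploitability $\rho$ requires $\epsilon\le6\exp(-1/(64\rho))$. Both propositions are proved in Section B.1.

## 5 Probed Objectives

Proposition 4.1 shows that the belief has to be enlarged. One hidden bit is enough.

Let $\kappa=1/(4TA)$. Let $\chi$ be the function on $[0,1]$ with $\chi''(u)=-1/(u+\kappa)$ and $\chi(0)=\chi(1)=0$. Define

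$$\mathcal H_\kappa(\delta)=\sum_a\chi(\delta_a),\qquad \psi(y)=-\sum_I y(I)\,\mathcal H_\kappa(\pi_1(I)),$$

where $I$ ranges over player 1's decision points. The function $\mathcal H_\kappa$ is a version of entropy with bounded slope. Let $w(I)>0$ be the probability of reaching $I$ when player 0 plays uniformly and player 1 takes the actions leading to $I$.

**Definition 5.1.** The *probed game* $G_\alpha$ begins with a fair coin that only player 0 sees. The coin selects one of two modes.

- In *live* mode, $G$ is played with doubled rewards.
- In *probe* mode, chance makes player 0's moves uniformly at random. The only reward is $-2\alpha\mathcal H_\kappa(\delta)/w(I)$, paid whenever player 1 plays $\delta$ at $I$.

This is a regularized objective in the sense of Section 3. The horizon, the public histories and the nontrivial decision points are those of $G$. Probe mode reaches $I$ with probability $w(I)y(I)/2$, so the objective equals

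$$J(x,y)+\alpha\psi(y).$$

Player 0 is not regularized, and its equilibrium plan need not be unique. Theorem 3.1 therefore does not apply.

### 5.1 Correspondence of Approximate Equilibria

Let $y_\alpha$ minimize $e+\alpha\psi$, and let $y^*$ minimize $\psi$ among optimal plans. Both are unique by Lemma B.1.

**Theorem 5.2.** *Let $\alpha>0$. The PuB-AMG of $G_\alpha$ has an equilibrium. If $\tilde\pi$ is any $\epsilon$-equilibrium and $y$ is player 1's plan in $\Pi^\downarrow(\tilde\pi)$, then*

$$\|y-y_\alpha\|\le2T\sqrt{\epsilon/\alpha}.$$

*Moreover:*

1. *We have $e(y)\le\alpha L+2T\sqrt{\epsilon/\alpha}$. For $\epsilon,L>0$ and $\alpha=(T^2\epsilon/L^2)^{1/3}$, this gives*
$$e(y)\le3\,(T^2L\epsilon)^{1/3}.$$
2. *There is $\alpha_G>0$ such that $y_\alpha=y^*$ for all $\alpha\le\alpha_G$. For such $\alpha$, we have $e(y)\le2T\sqrt{\epsilon/\alpha}$, and every equilibrium yields an exactly optimal plan.*

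*Proof.* (Sketch) Freeze the announced rules one layer at a time, and follow player 1's minimax plan for the whole game that remains. The values of these games all lie in an interval of length $\epsilon$. Whichever player's layer is frozen, strong convexity bounds the movement of the plan by $2\sqrt{\epsilon/\alpha}$. The movements add up, so errors are never amplified by later steps. Exactness holds because $e$ grows linearly away from the optimal plans, while $\psi$ has bounded slope. ∎

The full proof is in Section B.2. The same argument covers local errors. Let $\tilde v_*(\tilde s)$ be the value of the subgame of $G_\alpha$ at the PBS $\tilde s$. Let $\tilde q_*(\tilde s,\tilde a)$ be the reward for the rule $\tilde a$ plus the expected value of the next PBS. The *loss* of $\tilde a$ is $|\tilde v_*(\tilde s)-\tilde q_*(\tilde s,\tilde a)|$.

**Corollary 5.3.** *If the expected sum of losses in self-play is at most $\eta$, then $\|y-y_\alpha\|\le2\sqrt{T\eta/\alpha}$. In particular, the bounds of Theorem 5.2 hold whenever every announced rule has loss at most $\epsilon$.*

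### 5.2 An Exact Reduction without Parameters

Theorem 5.2 protects one player, and its threshold $\alpha_G$ depends on the payoffs. We now remove both restrictions.

Let $\bar G$ be the game in which player 0 passes once, a public fair coin assigns the two seats of $G$, and $G$ is then played. Player 0 receives the return of the seat it occupies. A plan of player 1 in $\bar G$ is a pair $z=(x,y)$ of plans in $G$. The game $\bar G$ has horizon $T+1$ and value zero, and its function $e$ is exactly $\operatorname{expl}(z)$. Applying Theorem 5.2 to $\bar G$ therefore gives

$$\operatorname{expl}(z)\le3\big((T+1)^2(L_0+L_1)\,\epsilon\big)^{1/3}.\tag{1}$$

Let $\bar\psi$ be the regularizer of $\bar G$, and let $z^*$ be the Nash equilibrium of $G$ that minimizes it.

**Definition 5.4.** In the *staked game* $G^\star$, player 0 first announces a stake $\lambda\in[0,\infty)$. The players then play the PuB-AMG of the probed version of $\bar G$, with $\alpha=1$ and with live rewards multiplied by $\lambda$.

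This is a perfect-information game whose states are pairs $(\lambda,\tilde s)$.

**Theorem 5.5.** *For every $G$, the game $G^\star$ has an equilibrium. If $z$ is player 1's plan in the image of an $\epsilon$-equilibrium of $G^\star$, then*

$$\operatorname{expl}(z)\le\|z-z^*\|\le2(T+2)\sqrt\epsilon,$$

*where the norm is that of $\bar G$. In particular, every equilibrium of $G^\star$ corresponds to the Nash equilibrium $z^*$ of $G$.*

The proof is in Section B.3.

Every two-team zero-sum game can be converted into a 2p0s game with perfect recall whose Nash equilibria give its team-correlated equilibria (Carminati et al., 2022; Zhang et al., 2023a). Composing the two reductions gives the following.

**Corollary 5.6.** *Computing an exact team-correlated equilibrium of a two-team zero-sum game reduces to computing an equilibrium of a staked game.*

### 5.3 Optimality of the Error Bound

A *game tree* is a game whose payoffs have not been specified. In the trees below, the PBS determines all rules announced so far. Any function of the plans can therefore be paid as the last reward, and adding a probe does not change the PuB-AMG.

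**Theorem 5.7.** *For all integers $n\ge K\ge1$, there are a game tree with $T=2K+3$ and $L=(n+K)\log2$, and a number $\epsilon_0>0$, with the following property. Let $0<\epsilon\le\epsilon_0$, and let $\Phi:Y\to\mathbb R$ be continuous and convex. Then, for some payoffs in $[-1,1]$, the PuB-AMG with objective $J(x,y)+\Phi(y)$ has an $\epsilon$-equilibrium with*

$$e(y)>\tfrac1{140}\,(T^2L\epsilon)^{1/3}.$$

The regularizer $\Phi$ may be tuned to the tree and to $\epsilon$. So Theorem 5.2(1) is optimal up to an absolute constant. The next result also covers regularizers that are nonconvex or depend on both players.

**Theorem 5.8.** *For every $n\ge1$, there is a game tree with $T=2$ and $L_0+L_1=O(n)$ with the following property. Let $0<\epsilon\le1/(8n)$, and let $\Psi:X\times Y\to\mathbb R$ be continuous. Then, for some payoffs in $[-1,1]$, the PuB-AMG with objective $J+\Psi$ has an $\epsilon$-equilibrium whose image has exploitability greater than $(n\epsilon)^{1/3}/18$.*

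This matches the order of (1). Both theorems are proved in Section B.4.

## 6 Discussion

**Use cases.** An agent in seat 1 can track the PBS of $G_\alpha$ and compute a rule at each public history, including those at which the opponent acts. The opponent's computed rules serve only to update the belief. Because of the probe, this belief is defined whatever the real opponent does.

Corollary 5.3 applies to any search method with small local losses. For example, exact one-step lookahead with a value function of uniform error $\epsilon/2$ has loss at most $\epsilon$ at each step.

**On the role of the stake.** The stake is a Lagrange multiplier for the constraint $\operatorname{expl}(z)=0$. Player 0 has an incentive to raise it until the regularizer causes no bias, and a finite stake always suffices. In Theorem 5.5, $\epsilon$ is measured on the scale of the regularizer, while live rewards grow with $\lambda$. This is why the rate $\sqrt\epsilon$ does not contradict the lower bounds. A solver whose error is proportional to the size of the live rewards should be assessed using (1).

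**Limitations.** Probe rewards are large where $w(I)$ is small, although their expected total is at most $\alpha L$ in absolute value. Player 0's optimal rules need not be unique, and we do not claim that they are continuous in the belief. We report no experiments.

## 7 Related Work

**Public beliefs in 2p0s games.** The closest work is Sokota et al. (2023), whose PuB-AMG and correspondence mappings we use. Our layer-by-layer argument is a quantitative, one-sided version of their forward induction.

Other sound methods use more than a belief. Safe re-solving carries counterfactual values (Burch et al., 2014; Moravčík et al., 2017), and ReBeL samples an iterate of a no-regret algorithm (Brown et al., 2020). Kubíček et al. (2026b) bound how far regularized test-time solving can move from a low-exploitability reference policy. Our guarantees need no such policy.

**Dynamic programming over occupancy states.** Delage et al. (2022) extract approximate Nash equilibria from a variant of heuristic search value iteration. Escudie et al. (2025) give a lossless reduction to transition-independent stochastic games, which preserves the original information constraints. In our reduction, each player observes the other's rules, and the policy is read directly from self-play.

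**Exact regularization.** Small Lipschitz perturbations of a linear program preserve optimality (Mangasarian and Meyer, 1979). Abe et al. (2026) showed that regularizing only one player of a bilinear game recovers that player's minimax strategy. The identity $y_\alpha=y^*$ is an instance of this phenomenon, and we use the same argument. What is new is that the plan is still recovered, robustly, when the players announce their rules and respond to each other's announcements. Zhang et al. (2023b) use a Lagrange multiplier in a related way to reduce optimal equilibrium computation to zero-sum games.

**Probes and dilated regularizers.** A hidden coin that substitutes a fixed opponent is the device behind restricted Nash responses (Johanson et al., 2007). Kubíček et al. (2026a) use forced trembles to refine re-solving gadgets. Dilated regularizers are due to Hoda et al. (2010). Fan et al. (2024) proved that weight-one dilated entropy has a constant strong convexity modulus and diameter at most $L$. Lemma B.1 obtains these properties together with bounded slope.

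## 8 Conclusion and Future Work

Nash equilibria of 2p0s games can be obtained exactly from a perfect-information game over public beliefs, once the belief includes one hidden bit. The reduction tolerates solver error, and at a fixed payoff scale its worst-case error bound is optimal among convex regularizers.

Our lower bound on the horizon dependence covers convex regularizers of one player's plan, on trees where $L$ is at least of order $T$. We have not determined the best horizon dependence for other objectives. It also remains to be seen how well the value function of a probed game can be learned at scale.

## A Definitions

The *layer* of a public history is the number of times the acting player has changed on the way to it. Layers lie in $\{0,\dots,T-1\}$ and never decrease during play. Each layer belongs to a single player.

Fix an objective $F=\lambda J+\alpha\psi$ with $\lambda\ge0$ and $\alpha>0$. Fix a PuB-AMG joint policy $\tilde\pi$, and let $\pi=\Pi^\downarrow(\tilde\pi)$.

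For $0\le k\le T$, let $X^k$ and $Y^k$ be the sets of plans of policies that agree with $\pi$ on all layers below $k$. Equivalently, these plans agree with those of $\pi$ in the coordinates belonging to those layers. The sets are therefore compact and convex. Define

$$g_k(y)=\max_{x\in X^k}F(x,y),\qquad v_k=\min_{y\in Y^k}g_k(y),\qquad y^k=\arg\min_{y\in Y^k}g_k(y).$$

By Lemma B.1 below, $\psi$ is continuous and convex, and $y^k$ is unique. By the minimax theorem, $F$ has a saddle point on $X^k\times Y^k$ with value $v_k$. Note that $y^0$ minimizes $\lambda e+\alpha\psi$, and that $y^T$ is the plan of $\pi_1$.

## B Theory

### B.1 The Bias and Precision Problems

In $G_0$, let $r$ be the probability of Bluff, and let $p$ be player 0's probability of Heads given no bluff. Let $q$ and $f$ be player 1's probabilities of Heads and of folding. Then

$$J=(1-r)(p-\tfrac14)(q-\tfrac14)+r(2f-1),$$

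and the value is zero. Considering pure replies gives

$$\max_xJ\ge\max\{\tfrac14|q-\tfrac14|,\ 2f-1\},\qquad -\min_yJ\ge(1-r)\tfrac14|p-\tfrac14|+r.$$

Hence

$$\operatorname{expl}\ge\tfrac18\big(|p-\tfrac14|+|q-\tfrac14|\big).\tag{2}$$

The same bounds show that $r>0$ rules out a Nash equilibrium, and that $f=1$ implies $\operatorname{expl}\ge\frac12$.

**Proof of Proposition 4.1.** Take an equilibrium. If its image has $r>0$, we are done. Otherwise, change player 1's policy so that it folds at the PBS reached in self-play. That PBS gives the decision point after Bluff probability zero, so the objective is unchanged against every policy of player 0. The new joint policy is still an equilibrium, and its image has $f=1$. ∎

**Proof of Proposition 4.2.** The MiniMaxEnt objective is

$$J+\alpha\mathcal H(x)-\alpha\big[(1-r)\mathcal H(q)+r\mathcal H(f)\big].$$

It is concave in $x$ and convex in $(q,f)$, so it has a saddle point $\pi$. At this point, $x$ is the softmax, at temperature $\alpha$, of

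$$Q_H=\tfrac34(q-\tfrac14)-\alpha\mathcal H(q),\quad Q_T=-\tfrac14(q-\tfrac14)-\alpha\mathcal H(q),\quad Q_B=2f-1-\alpha\mathcal H(f).$$

In particular, $\alpha\log\frac p{1-p}=q-\frac14$. If $|p-\frac14|<\frac18$, this gives $|q-\frac14|\ge\alpha\log\frac53\ge\alpha/2$. By (2), it follows that $\operatorname{expl}(\pi)\ge\min\{1/64,\alpha/16\}$. So if $\alpha\ge1/\log(6/\epsilon)$, the equilibrium $\Pi^\uparrow(\pi)$ proves the claim.

Now suppose that $\alpha<1/\log(6/\epsilon)$, which implies $\alpha<1$. Since $r>0$, the probability $f$ minimizes $Q_B$. Hence $-1-\alpha\log2\le Q_B\le-1$. Also, $\max\{Q_H,Q_T\}\ge-\alpha\log2$. Therefore

$$r\le2\exp(-1/\alpha)<\epsilon/3.$$

Modify $\Pi^\uparrow(\pi_1)$ so that it folds at the PBS reached in self-play. This leaves $\underline v$ unchanged and raises $\overline v$ by at most $r(1-Q_B)\le3r<\epsilon$. The result is an $\epsilon$-equilibrium whose image has exploitability at least $\frac12$. ∎

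### B.2 Correspondence of Approximate Equilibria

We need three lemmas.

**Lemma B.1.** *The regularizer has the following properties.*

1. *$-L\le\psi\le0$.*
2. *$\psi$ is Lipschitz and convex on $Y$.*
3. *Let $g$ be the sum of $\alpha\psi$ and a convex function, and let $\hat y$ minimize $g$ on a convex set $Y'\subseteq Y$. Then $g(y)-g(\hat y)\ge\frac\alpha4\|y-\hat y\|^2$ for all $y\in Y'$.*

*Proof.* Both $\chi(u)$ and $-u\log u-\chi(u)$ are concave and vanish at $0$ and $1$. Hence $0\le\mathcal H_\kappa\le\mathcal H$. Now sample a pure plan by drawing an action at each decision point that player 1's earlier draws do not exclude. By the chain rule, this random plan has entropy $\sum_Iy(I)\mathcal H(\pi_1(I))$. Its entropy is at most $L$, which proves part 1.

The term of $\psi$ belonging to $I$ is $-\|u\|_1\mathcal H_\kappa(u/\|u\|_1)$, where $u=y(I,\cdot)$. Since $\chi$ and $\chi'$ are bounded, this term has bounded gradient. So $\psi$ is Lipschitz.

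Next, let $y$ and $y'$ have positive coordinates, and put $y_s=(1-s)y+sy'$. Let $\delta_I$ be the action distribution of $y_s$ at $I$, and let dots denote derivatives in $s$. Both $y_s(I)$ and $y_s(I)\delta_I$ are affine in $s$, so $2\dot y_s(I)\dot\delta_I+y_s(I)\ddot\delta_I=0$. Differentiating $\psi$ twice and using this identity gives

$$\frac{d^2}{ds^2}\psi(y_s)=\sum_Iy_s(I)\sum_a\frac{\dot\delta_{I,a}^2}{\delta_{I,a}+\kappa}.\tag{3}$$

Choose $x$ and a function $f$ from complete plays to $[-1,1]$ such that $\mathbb E^{x,y'}f-\mathbb E^{x,y}f=\|y-y'\|$. Under $(x,y_s)$, let $P(h)$ be the probability of a history $h$ at which player 1 acts. Write $V(h)=\mathbb E[f\mid h]$ and $Q(h,a)=\mathbb E[f\mid h,a]$, and write $\delta_h$ for the action distribution at $h$. The expectation of $f$ is affine in $s$, and $\sum_a\dot\delta_{h,a}=0$. Therefore

$$\|y-y'\|=\frac d{ds}\mathbb E^{x,y_s}f=\sum_hP(h)\sum_a\dot\delta_{h,a}\big(Q(h,a)-V(h)\big).$$

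By the Cauchy–Schwarz inequality,

$$\|y-y'\|^2\le\Big(\sum_hP(h)\sum_a\frac{\dot\delta_{h,a}^2}{\delta_{h,a}+\kappa}\Big)\Big(\sum_hP(h)\sum_a(\delta_{h,a}+\kappa)\big(Q(h,a)-V(h)\big)^2\Big).$$

Perfect recall gives $\sum_{h\in I}P(h)\le y_s(I)$, so the first factor is at most (3).

In the second factor, the terms weighted by $\delta_{h,a}$ are expected squared increments of the martingale of conditional expectations of $f$. They sum to at most $\operatorname{Var}f\le1$. The terms weighted by $\kappa$ sum to at most $4\kappa TA=1$.

Hence (3) is at least $\frac12\|y-y'\|^2$. It follows that

$$\psi(y_s)\le(1-s)\psi(y)+s\psi(y')-\tfrac14s(1-s)\|y-y'\|^2.$$

By continuity, this holds on all of $Y$, which completes part 2. For part 3, apply the inequality on the segment from $\hat y$ to $y$, use the minimality of $\hat y$, divide by $s$, and let $s\to0$. ∎

**Lemma B.2.** *For every $k$, we have $\underline v\le v_k\le\overline v$.*

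*Proof.* Let $\pi_1'$ be a policy with plan $y^k$ that agrees with $\pi_1$ on layers below $k$. Play $\Pi^\uparrow(\pi_1')$ against $\tilde\pi_0$. By induction along the public tree, the beliefs and announced rules in layers below $k$ are those of self-play.

Complete player 0's induced policy by $\pi_0$ at unreached public histories. Its plan then lies in $X^k$. The objective is therefore at most $g_k(y^k)=v_k$, and so $\underline v\le v_k$.

For the other inequality, play a maximin plan of $X^k\times Y^k$ against $\tilde\pi_1$ in the same way. ∎

**Lemma B.3.** *For every $k<T$, we have $\|y^{k+1}-y^k\|\le2\sqrt{|v_{k+1}-v_k|/\alpha}$.*

*Proof.* Suppose that layer $k$ belongs to player 0. Then $Y^{k+1}=Y^k$ and $g_{k+1}\le g_k$. Lemma B.1(3), applied to $g_{k+1}$, gives

$$\tfrac\alpha4\|y^k-y^{k+1}\|^2\le g_{k+1}(y^k)-v_{k+1}\le v_k-v_{k+1}.$$

Suppose instead that layer $k$ belongs to player 1. Then $g_{k+1}=g_k$ and $Y^{k+1}\subseteq Y^k$. Lemma B.1(3), applied to $g_k$, gives

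$$\tfrac\alpha4\|y^{k+1}-y^k\|^2\le g_k(y^{k+1})-v_k=v_{k+1}-v_k.$$

If the layer is empty, nothing changes. ∎

**Proof of Theorem 5.2.** Take $\lambda=1$. Applying $\Pi^\uparrow$ to a saddle point gives an equilibrium.

For an $\epsilon$-equilibrium, Lemma B.2 gives $|v_{k+1}-v_k|\le\epsilon$ for every $k$. Since $y^0=y_\alpha$ and $y^T=y$, summing Lemma B.3 over $k$ gives $\|y-y_\alpha\|\le2T\sqrt{\epsilon/\alpha}$.

For part 1, minimality of $y_\alpha$ gives

$$e(y_\alpha)\le\alpha\big(\psi(y^*)-\psi(y_\alpha)\big)\le\alpha L.$$

The claim follows because $e$ is 1-Lipschitz.

For part 2, we use Hoffman's (1952) theorem: the distance from a point to a nonempty polyhedron is at most a constant times the point's largest constraint violation. The optimal plans are those $y\in Y$ with $J(x,y)\le v^*$ for each of the finitely many pure $x$. So there is $c>0$ such that every $y\in Y$ lies within distance $c\,e(y)$ of an optimal plan.

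Let $C>0$ be a Lipschitz constant of $\psi$. Then $\psi(y)\ge\psi(y^*)-Cc\,e(y)$ for all $y\in Y$. For $\alpha\le\alpha_G:=1/(Cc)$, it follows that

$$e(y)+\alpha\psi(y)\ge\alpha\psi(y^*)\quad\text{for all }y\in Y.$$

Thus $y_\alpha=y^*$. ∎

**Proof of Corollary 5.3.** Let $\sigma_k$ be the first step whose layer is at least $k$, or $T$ if there is no such step. Set $\tilde v_*=0$ at the end of the game. The game on $X^k\times Y^k$ splits into independent subgames at the beliefs reached at time $\sigma_k$. Therefore $v_k$ is the self-play expectation of the rewards before $\sigma_k$ plus $\tilde v_*(\tilde S^{\sigma_k})$. Telescoping gives

$$v_{k+1}-v_k=\mathbb E\sum_{\sigma_k\le t<\sigma_{k+1}}\big(\tilde q_*(\tilde S^t,\tilde A^t)-\tilde v_*(\tilde S^t)\big),$$

where $\tilde S^t$ and $\tilde A^t$ are the PBS and the rule at step $t$. Hence $\sum_k|v_{k+1}-v_k|\le\eta$. Lemma B.3 and the Cauchy–Schwarz inequality give the first claim. Taking $\eta=T\epsilon$ gives the second. ∎

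### B.3 The Staked Game

**Proof of Theorem 5.5.** After the stake $\lambda$ is announced, the objective is $\lambda\bar J+\bar\psi$, where $\bar J$ is the expected return of $\bar G$. Its value is

$$V(\lambda)=\min_z\big[\lambda\operatorname{expl}(z)+\bar\psi(z)\big].$$

Player 1 holds the objective to at most $\bar\psi(z^*)$ by playing $\Pi^\uparrow(z^*)$ at every stake. By Theorem 5.2(2), $V(1/\alpha_{\bar G})=\bar\psi(z^*)$. So player 0 secures $\bar\psi(z^*)$ by announcing this stake and playing $\Pi^\uparrow$ of a maximin plan. These two policies form an equilibrium. Consequently, every joint policy satisfies $\underline v\le\bar\psi(z^*)\le\overline v$.

Now take an $\epsilon$-equilibrium, and let $\lambda$ be the stake it announces. Apply Section A to the game that follows this announcement, with $\alpha=1$, and write $z^k$ for the minimizers. Both deviations in Lemma B.2 are available in $G^\star$, so every $v_k$ lies in $[\underline v,\overline v]$. Lemma B.3 then gives

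$$\|z-z^0\|\le2(T+1)\sqrt\epsilon.$$

Also, $v_0=V(\lambda)$ and $g_0(z^*)=\bar\psi(z^*)$. By Lemma B.1(3),

$$\tfrac14\|z^*-z^0\|^2\le\bar\psi(z^*)-v_0\le\epsilon.$$

The triangle inequality gives $\|z-z^*\|\le2(T+2)\sqrt\epsilon$. Finally, $\operatorname{expl}$ is 1-Lipschitz and vanishes at $z^*$. ∎

### B.4 Optimality of the Error Bound

Write $\mathbf 1_j$ for the $j$th unit vector. Both lower bounds use the fact that a convex function with small range is nearly affine along some coordinate.

**Lemma B.4.** *Let $f$ be convex on $[-\frac12,\frac12]^n$ with $\sup f-\inf f\le R$, and let $0<D\le\frac14$. There are a coordinate $j$ and a point $u^0$ of the cube, with $u^0_j,\,u^0_j+D\in[-\frac14,\frac14]$, such that $\phi(\tau)=f(u^0+\tau\mathbf 1_j)$ satisfies*

$$\phi'_-(D)-\phi'_+(0)\le32RD/n.$$

*Proof.* Start at the origin and process the coordinates in order. At step $j$, let $f_j$ be the restriction of $f$ to the line in direction $j$ through the current point. Put $m_j=f_j(\frac12)+f_j(-\frac12)-2f_j(0)$, and move to the endpoint with the larger value. This raises $f$ by at least $m_j/2$. The total rise is at most $R$, so some $j$ has $m_j\le2R/n$.

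Subtract from this $f_j$ a supporting line at zero. The result is nonnegative, and its two endpoint values sum to $m_j$. By convexity, its slopes on $[-\frac14,\frac14]$ span an interval of length at most $4m_j\le8R/n$. The interval $[-\frac14,\frac14]$ contains at least $1/(4D)$ non-overlapping intervals of length $D$. One of them satisfies the claim. ∎

**Proof of Theorem 5.7.**

*The tree.* Let $N=n+K$. There are no public observations. Player 0 acts at even steps and player 1 at odd steps. Each player makes one real decision per play and otherwise passes. Chance privately gives player 0 one of the following roles.

- With probability $\frac12$, it is the *pointer*. At step 0, it chooses $(k,\sigma)\in\{1,\dots,N\}\times\{\pm1\}$.
- With probability $\frac1{2(K+1)}$ for each $s\in\{1,\dots,K\}$, it is *test $s$*. At step $2s$, it chooses a sign.
- With probability $\frac1{2(K+1)}$, it is the *late test*. At step $2K+2$, it chooses among $2n+1$ actions.

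After step 0, player 1 is told an index $k$ and nothing else. The index is the pointer's choice if player 0 is the pointer, and it is uniformly random otherwise. Player 1 chooses $b\in\{\pm1\}$. It does so at step $2K+1$ if $k\le n$, and at step $2s-1$ if $k=n+s$.

We identify player 1's plan with its vector of mean actions, $y=(u,r)\in[-1,1]^n\times[-1,1]^K$. Every real decision point is reached with positive probability, so the PBS determines all past rules.

The expected return is a sum of one contribution from each role. Put $\gamma=1/(2(K+1)(N+1))$. The following contributions can be realized with payoffs in $[-1,1]$.

- The pointer action $(k,\sigma)$ can contribute $c_k\sigma(y_k-\theta_k)$, for any $c_k\in[0,\frac14]$ and $\theta_k\in[-1,1]$. Use the payoff $2c_k\sigma(b-\theta_k)$.
- Any test action can contribute any affine function $\ell_0+\sum_k\ell_ky_k$ whose coefficients are at most $\gamma$ in absolute value. Use the payoff $2(K+1)(\ell_0+N\ell_kb)$.

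Set

$$\rho=\frac{(nK^2\epsilon)^{1/3}}{37},\qquad R=D=8\rho,\qquad\beta=\frac{32RD}n,\qquad\eta=\frac{\beta D}{K^2}.$$

Choose $\epsilon_0$ so that $R\le\gamma/(32K^2)$ whenever $\epsilon\le\epsilon_0$. Then

$$\beta\le\gamma,\qquad 8R\le\gamma\le\tfrac14,\qquad4R\beta D/\gamma\le\eta,\qquad3\eta\le\epsilon.$$

The last inequality holds because $3\cdot2^{14}\le37^3$. Since $nK^2\ge T^2L/50$, we also have $\rho\ge(T^2L\epsilon)^{1/3}/140$.

Suppose, for a contradiction, that for all payoffs every $\epsilon$-equilibrium has $e(y)\le\rho$.

*Step 1: the regularizer has small range.* Let $\theta$ be a vertex of $[-1,1]^N$. Take $c_k=4\rho$ for all $k$, and let the tests contribute zero. Then $e(y)=4\rho\|y-\theta\|_\infty$.

A minimizer $y$ of $e+\Phi$ is the output of an exact equilibrium, so $\|y-\theta\|_\infty\le\frac14$. Comparing it with a minimizer of $\Phi$ gives $\Phi(y)\le\min\Phi+R$.

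Thus the convex set $\{\Phi\le\min\Phi+R\}$ comes within $\frac14$ of every vertex. Its support function is at least $\frac34\|\cdot\|_1$, so it contains $[-\frac34,\frac34]^N$. Subgradients of $\Phi$ on $[-\frac12,\frac12]^N$ therefore have $\ell_1$ norm at most $4R$. Hence

$$\Phi(y)\ge\Phi(y')-4R\|y-y'\|_\infty\qquad\text{for }y\in Y,\ y'\in[-\tfrac12,\tfrac12]^N.\tag{4}$$

*Step 2: a chain of tangents.* Apply Lemma B.4 to $u\mapsto\Phi(u,0)$ to obtain $j$, $u^0$ and $\phi$. Add a constant to $\Phi$ so that $\phi(0)=0$. We now approximate $\phi$ by tangents, as in the classical sandwich bound (Rote, 1992).

Follow the graph of $\partial\phi$ from $(0,\phi'_+(0))$ to $(D,\phi'_-(D))$. Along it, the quantity $t/D+p/\beta$ increases continuously, by at most 2 in total. Split this increase into $K$ equal parts. This gives points $(t_s,p_s)$ for $0\le s\le K$, with $t_0=0$, $t_K=D$ and $p_s\in\partial\phi(t_s)$. By the AM–GM inequality,

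$$(t_s-t_{s-1})(p_s-p_{s-1})\le\eta.$$

Moreover, $0\le p_s-p_{s-1}\le\beta$ and $|p_s|\le4R$.

Let $\Lambda_s(\tau)=\phi(t_s)+p_s(\tau-t_s)$. Then $\Lambda_s\le\phi$ and $\Lambda_0(\tau)=p_0\tau$. Consecutive tangents meet at some $\tau_s\in[t_{s-1},t_s]$. At that point,

$$\Lambda_s(\tau)-\Lambda_{s-1}(\tau)=(p_s-p_{s-1})(\tau-\tau_s),\qquad\phi(\tau_s)-\Lambda_{s-1}(\tau_s)\le\eta.\tag{5}$$

*Step 3: the payoffs and the path.* For a plan $y=(u,r)$, write $\tau=u_j-u_j^0$. Let $S=\{u^0+t\mathbf 1_j:0\le t\le D\}$, and let $d$ be the $\ell_\infty$ distance from $u$ to $S$. Choose the following contributions.

- The pointer action $(j,\sigma)$ contributes $\sigma\tau/4$. Other pointer actions contribute zero.
- Test $s$ contributes $\pm(\beta\tau-\gamma r_s)$, according to its sign.
- The actions of the late test contribute $0$, $\gamma(u^0_k-u_k)$, and $\gamma(u_k-u^0_k-D\,\mathbb I[k=j])$, for $k\le n$. Their maximum is $\gamma d$.

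Then

$$\max_xJ(x,y)=|\tau|/4+\sum_s|\beta\tau-\gamma r_s|+\gamma d.$$

This vanishes at $(u^0,0)$, so the value is zero and $e(y)\ge|\tau|/4$.

Consider the following path of announcements.

1. The pointer mixes $(j,1)$ and $(j,-1)$ so as to contribute $-p_0\tau$.
2. For $s=1,\dots,K$, player 1 announces $r_s=\beta\tau_s/\gamma$. Test $s$ then announces the mean sign $-(p_s-p_{s-1})/\beta$.
3. Player 1 announces $u=u^0+D\mathbf 1_j$. The late test then announces its zero action, which is a best reply.

By (5), the pointer and the first $s$ tests together contribute $-\Lambda_s(\tau)$. The plan produced by the path has $e(y)\ge D/4=2\rho$.

*Step 4: values along the path.* The value at a turn means the value of the game in which all earlier announcements are frozen.

At each of player 0's turns, the value is at most $2\eta$:

- At the root, the plan $(u^0,0)$ holds the objective to zero.
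- Before test $s$, player 1 can complete its plan with $u=u^0+\tau_s\mathbf 1_j$ and $r_t=\beta\tau_s/\gamma$ for $t>s$. The remaining tests then gain nothing. All coordinates of $r$ lie in $[0,\beta D/\gamma]$. By (4) and (5), the objective is at most $\phi(\tau_s)-\Lambda_{s-1}(\tau_s)+4R\beta D/\gamma\le2\eta$.
- Before the late test, the same estimate applies with $\phi(D)-\Lambda_K(D)=0$.

At each of player 1's turns, the value is at least $-\eta$. To see this, suppose that $s$ tests have been announced, and take any completion $y=(u,r)$. Put $B=\sum_{t>s}|\beta\tau-\gamma r_t|$. Player 0's best reply obtains

$$\Phi(y)-\Lambda_s(\tau)+B+\gamma d.$$

Let $u'=u^0+\tau'\mathbf 1_j$ be a point of $S$ nearest to $u$, so that $|\tau-\tau'|\le d$. Every coordinate of $r$ satisfies $|r_t|\le(\beta D+\beta d+B)/\gamma$. Since $\beta\le\gamma$,

$$\|y-(u',0)\|_\infty\le d+(\beta D+B)/\gamma.$$

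Also, $\Lambda_s(\tau)\le\phi(\tau')+4Rd$. By (4), the best reply therefore obtains at least

$$-4R\beta D/\gamma+(\gamma-8R)\,d+(1-4R/\gamma)\,B\ \ge\ -\eta.$$

The last announcement is a best reply, so the final objective on the path also lies in $[-\eta,2\eta]$.

*Step 5: the approximate equilibrium.* Let both players follow the path until the first deviation. After it, let them play $\Pi^\uparrow$ of a saddle point of the game in which the announcements up to and including the deviation are frozen. These policies are functions of the PBS, since the PBS determines the past announcements.

A deviation by player 1 cannot lower the value, so $\underline v\ge-\eta$. A deviation by player 0 cannot raise it, so $\overline v\le2\eta$. Since $3\eta\le\epsilon$, this is an $\epsilon$-equilibrium. It has $e(y)\ge2\rho$, which is a contradiction. ∎

**Proof of Theorem 5.8.** Player 0 chooses $(k,\sigma)\in\{1,\dots,n\}\times\{\pm1\}$. Player 1 privately observes $k$ and chooses $b\in\{\pm1\}$. Thus $L_0+L_1=\log(2n)+n\log2$. For $\theta\in[-\frac12,\frac12]^n$, use the payoff $\sigma(b-\theta_k)/2$.

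Let $y$ be player 1's vector of mean actions, and let $m_k(x)=x(k,1)-x(k,-1)$. Then $J=\frac12\langle m(x),y-\theta\rangle$. Considering best replies gives

$$\operatorname{expl}(x,y)\ge\tfrac14\|y-\theta\|_\infty+\tfrac18\|m(x)\|_1.\tag{6}$$

For each $x$, let $y(x)$ minimize $\frac12\langle m(x),y\rangle+\Psi(x,y)$, and let $W(x)$ be the minimum. Neither depends on $\theta$. The value of the PuB-AMG is the convex function

$$U(\theta)=\max_x\big[W(x)-\tfrac12\langle m(x),\theta\rangle\big].$$

If $x$ attains this maximum within $\epsilon$, then $x$ and the reply map $y(\cdot)$ form an $\epsilon$-equilibrium.

Put $\rho=(n\epsilon)^{1/3}/18$, and suppose that for every $\theta$, every $\epsilon$-equilibrium has exploitability at most $\rho$. By (6), every maximizer satisfies $\|m(x)\|_1\le8\rho$. Since $-m(x)/2$ is a subgradient of $U$, the range of $U$ on the cube is at most $R=4\rho$.

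Apply Lemma B.4 with $D=9\rho\le\frac14$. It gives a segment in some direction $j$ along which the slope of $U$ varies by at most $32RD/n$. Let $x$ be a maximizer at the midpoint of this segment. Its affine function supports $U$ there. At both endpoints, it is therefore within

$$\frac{32RD}n\cdot\frac D2=\frac{5184\,\rho^3}n\le\epsilon$$

of $U$. So the same pair $(x,y(x))$ is the output of an $\epsilon$-equilibrium at both endpoints. By (6), $y(x)_j$ lies within $4\rho$ of two numbers that are $9\rho$ apart. This is impossible. ∎
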